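# The support theorem for Hilbert schemes of planar curves: integer coefficients and positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Migliorini and Shende proved that, for a complex family of integral planar curves with smooth relative Hilbert scheme, the direct image of the constant sheaf $\mathbb C$ has full support. We prove this, together with the decomposition of the direct image, for integer and modular coefficients and in every characteristic other than 2 and 3. No $\delta$-regularity is assumed. In characteristics 2 and 3 we give counterexamples. We also prove a full support theorem for reducible curves with marked points, and an integral Macdonald formula for every integral planar curve in every characteristic.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$. A *family of curves* is a flat projective morphism $\pi:\mathcal C\to B$ to a smooth connected variety, whose geometric fibres are reduced curves with planar singularities and whose generic fibre is smooth. Let $B^\circ$ be the locus of smooth fibres. Let $\pi_n:X_n\to B$ be the relative Hilbert scheme of $n$ points.

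The coefficient ring $\Lambda$ is $\mathbb Z_\ell$, $\mathbb F_\ell$ or $\mathbb Q_\ell$, with $\ell\ne p$. If $k=\mathbb C$ we also allow the classical topology and any principal ideal domain, for instance $\mathbb Z$ or any field. Intersection complexes are normalized by $\mathrm{IC}(L)|_{B^\circ}=L$. Put $\mathbb V=R^1\pi_*\Lambda|_{B^\circ}$. For integral fibres, the support theorem is the formula

$$R\pi_{n*}\Lambda\;\cong\bigoplus_{i,j\ge 0,\ i+j\le n}\mathrm{IC}(\wedge^i\mathbb V)(-j)[-i-2j].\tag{1}$$

### Previous results

* Migliorini and Shende [MS] proved (1) for $k=\Lambda=\mathbb C$, assuming only that $X_n$ is smooth. They left positive characteristic open.
* Maulik and Yun [MY], using Ngô's support theorem [N], proved it for $\Lambda=\mathbb Q_\ell$ in any characteristic under two stronger hypotheses. All $X_n$ must be smooth, and the family must be *$\delta$-regular*: curves of cogenus $\delta$ occur in codimension at least $\delta$. They deduced a Macdonald formula for a single curve when $p=0$ or $p$ exceeds all its multiplicities. Rennemo [R] gave another proof of that formula over $\mathbb C$, and Felisetti [F] treated nested Hilbert schemes.
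* Migliorini, Shende and Viviani [MSV] treated reducible curves, with all $X_n$ smooth. Full support then fails, and they determine the additional summands.
* Zhao [Z] recently extended their formula to non-reduced curves on $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$ over $\mathbb C$, using vanishing cycles on spaces of stable pairs.

All these results have coefficients in a field of characteristic zero. They rely on the decomposition theorem [BBD], which fails in general for other coefficients.

### New results

Say that a family satisfies $(*)$ if one of the following holds:

* $p\notin\{2,3\}$;
* $p=2$ and no fibre has a point of multiplicity exactly 4;
* $p=3$ and no fibre has a point of multiplicity exactly 3;
* the family is locally versal, meaning that each $T_bB$ surjects onto the first-order deformations of the singularities of $\mathcal C_b$.

**Theorem A.** *Suppose that the fibres are integral, $X_n$ is smooth, and $(*)$ holds. Then (1) holds étale locally on $B$, for every $\Lambda$. It holds globally if the generic fibre has a divisor whose degree is invertible in $\Lambda$.*

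The last condition is automatic for fields of characteristic zero, so Theorem A contains the main theorem of [MS]. Some such condition is necessary: the splitting over $\mathbb Z$ fails for a smooth conic bundle with nonzero class in $H^3(B,\mathbb Z)$. For every $p\ge5$ there are families covered by Theorem A that are not $\delta$-regular (§7).

For reducible curves, full support is restored by marking points. Let $P,P'$ be finite sets of sections through the smooth locus of $\pi$, all mutually disjoint. Let $D,D'\subset X_n$ be the loci of subschemes meeting $P$ and $P'$ respectively. Put

$$V_n(P,P')=R\pi_{n*}Rj'_*j_!\Lambda,\qquad X_n\setminus(D\cup D')\xrightarrow{\,j\,}X_n\setminus D'\xrightarrow{\,j'\,}X_n .$$

**Theorem B.** *Suppose that $X_n$ is smooth, $(*)$ holds, and each of $P,P'$ meets every irreducible component of every fibre. Let $\mathbb H$ be the local system on $B^\circ$ with fibres $H^1(\mathcal C_b\setminus P',P;\Lambda)$. Then*

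$$V_n(P,P')\cong\mathrm{IC}(\wedge^n\mathbb H)[-n].$$

*Consequently $R\pi_{n*}\Lambda$ is an iterated extension of shifts and twists of the $\mathrm{IC}(\wedge^i\mathbb H)$, $i\le n$.*

Such markings exist étale locally. The restriction on the characteristic is sharp.

**Theorem C.** *For $p=2$ and $p=3$ there is a family of integral plane curves with $X_3$ smooth such that $R\pi_{3*}\mathbb Q_\ell$ has a summand supported on a divisor.*

**Corollary D.** *(i) Suppose that the fibres are integral, $(*)$ holds, and the relative compactified Jacobian $\pi_J:\overline J\to B$ has smooth total space. Then*

$$R\pi_{J*}\Lambda\cong\bigoplus_i\mathrm{IC}(\wedge^i\mathbb V)[-i]$$

*étale locally, and globally under the divisor hypothesis of Theorem A.*

*(ii) Let $C$ be an integral projective curve with planar singularities, in any characteristic. Then*

$$H^*(C^{[n]},\Lambda)\cong\bigoplus_{i+j\le n}\mathrm{gr}_i\,H^{*-2j}(\overline J(C),\Lambda)(-j),$$

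*where $\mathrm{gr}$ refers to the perverse filtration defined by a versal deformation. Over $\mathbb C$ this holds for $\Lambda=\mathbb Z$, torsion included.*

We do not treat non-reduced fibres. Theorem B complements the explicit list of supports in [MSV] and does not reprove it.

### Method

The geometric step (§§2–4) shows that smoothness of $X_n$ forces the Hilbert–Chow map to be small. Maulik and Yun deduced smallness from $\delta$-regularity. We replace that hypothesis by dimension estimates involving infinitely near points.

The topological step (§§5–6) uses neither the decomposition theorem nor Ngô's theorem. It combines $j_!$ and $Rj'_*$ with Artin vanishing, as in Beilinson's basic lemma [Be]. The resulting extensions are split by divided power operators, following Dold [Do]; compare [MP] and [R].

## 2. The dimension of punctual Hilbert schemes

Let $R=k[[x,y]]$, with maximal ideal $\mathfrak m$, and let $\mathcal O=R/(f)$ be reduced of multiplicity $m$. We count the origin $o$ among the infinitely near points. Write $m_q$ for the multiplicity at $q$ of the strict transform of the curve.

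A *cluster* is a finite nonempty set $A$ of infinitely near points on the curve that contains the predecessors of each of its points. Blowing up $A$ gives total exceptional divisors $E_q$ and a strict transform $\operatorname{Spec}\mathcal O_A$. The classical formulas for the genus drop and the conductor are

$$\delta_A:=\dim_k\mathcal O_A/\mathcal O=\sum_{q\in A}\binom{m_q}2,\qquad(\mathcal O:\mathcal O_A)=\mathcal O_A\Big(-\sum_{q\in A}(m_q-1)E_q\Big).\tag{2}$$

Write $\mathcal O_1=\mathcal O_{\{o\}}$.

An ideal $J\subset R$ of finite colength and order $d$ pulls back to $J'(-dE)$ on the blowup of the origin. The *weak transform* $J'$ again has finite colength. Iterating defines an order $d_q(J)$ at every infinitely near point. The finitely many points with $d_q(J)>0$ are the *base points* of $J$. Neither $m_q$ nor $d_q$ increases on passing from a point to a successor.

**Proposition 2.1.** *Let $l\ge1$, and let $e$ be the dimension of the scheme of ideals of colength $l$ in $\mathcal O$. There are a cluster $\Sigma$ and positive integers $d_q$ $(q\in\Sigma)$, not increasing on passing to successors, such that*

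$$\text{(a)}\ \ l-e\ge\sum_\Sigma d_q,\qquad\text{(b)}\ \ e\le\sum_\Sigma\binom{m_q}2,\qquad\text{(c)}\ \ l\le\sum_\Sigma m_qd_q.$$

*Proof.* We may assume $k$ uncountable, so that discrete invariants may be fixed in dimension counts. Choose an $e$-dimensional constructible family of ideals $I=J/(f)$ on which $d_q=d_q(J)$ is constant for every $q$ on the curve. Let $\Sigma$ be the set of base points on the curve.

(a) We claim that the ideals $J\subset R$ of colength $l$ and order $d$, with a given weak transform $J'$ of colength $l'$, form a set of dimension at most $l-l'-d$.

Put $J_i=\mathfrak m^iJ$, and let $\nu_i$ be its minimal number of generators. By the Hilbert–Burch theorem, $(J_i:\mathfrak m)/J_i$ has dimension $\nu_i-1$. It contains the $\nu_{i-1}$-dimensional subspace $J_{i-1}/J_i$.

For $i\gg0$, Serre's theorems on the blowup give $J_i=H^0(J'(-(d+i)E))$. This ideal depends only on $J'$ and has colength $\binom{d+i+1}2+l'$. Thus the integers $c_i=d+i+1-\nu_i$ are nonincreasing and eventually zero, and $c_0\le d$. Comparing colengths gives

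$$l=l'+\binom{d+1}2+\sum_{i\ge0}c_i.$$

We recover $J$ from $J_i$, $i\gg0$, by successive choices in Grassmannians. Their total dimension is

$$\sum_{i\ge1}\nu_{i-1}(\nu_i-1-\nu_{i-1})=\sum_{i\ge1}i(c_{i-1}-c_i)+\sum_{i\ge1}(d-c_{i-1})(c_{i-1}-c_i).$$

The first sum on the right is $\sum c_i$. The second is at most $\sum_{t=1}^{c_0}(d-t)\le\binom d2$. This proves the claim.

By induction on $l$, the ideals of colength $l$ with all base points and orders prescribed form a set of dimension at most $l-\sum_{\text{all }q}d_q$. In our family the points of $\Sigma$ are fixed. Each other base point moves in at most a $\mathbb P^1$ once its predecessor is fixed, and contributes at least 1 to the sum. This gives (a).

(b) Let $K$ be the total fraction ring of $\mathcal O$. Put $I_i=\mathfrak m^iI$, and now let $\nu_i\le m$ be the number of generators of $I_i$. Its minimal resolution is $0\to R^{\nu_i}\to R^{\nu_i}\to I_i\to0$. Hence

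$$(I_i:_K\mathfrak m)/I_i\cong\operatorname{Ext}^1_R(k,I_i)\cong\operatorname{Tor}_1^R(k,I_i)$$

has dimension $\nu_i$. It contains $I_{i-1}/I_i$, so $\nu_{i-1}\le\nu_i$. For $i\gg0$ the ideal $I_i$ depends only on $I\mathcal O_1$. The fibres of $I\mapsto I\mathcal O_1$ therefore have dimension at most

$$\sum_{i\ge1}\nu_{i-1}(\nu_i-\nu_{i-1})\le\binom m2.$$

Repeat this at each point of $\Sigma$. The final ideal $I\mathcal O_\Sigma=\mathcal O_\Sigma(-\sum d_qE_q)$ is constant on our family, so (b) follows.

(c) A general $g\in I$ generates $I\mathcal O_\Sigma$. Thus $l\le\dim\mathcal O/g\mathcal O=\dim\mathcal O_\Sigma/g\mathcal O_\Sigma=\sum m_qd_q$. ∎

## 3. Test ideals

**Lemma 3.1.** *Let $J\subset R$ have finite colength and contain $f$, and put $I=J/(f)$. The map $\operatorname{Hom}_R(J,R/J)\to R/J$, $\varphi\mapsto\varphi(f)$, has image $I(\mathcal O:I)/I$.*

*Proof.* The sequence $0\to R\xrightarrow fJ\to I\to0$ identifies this image with the kernel of the connecting map $\mathcal O/I\to\operatorname{Ext}^1_R(I,\mathcal O/I)$. Since $I$ has projective dimension one, the target is $\operatorname{Ext}^1_R(I,R)\otimes\mathcal O/I$. Moreover

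$$\operatorname{Ext}^1_R(I,R)=\operatorname{Hom}(I,\mathcal O)=(\mathcal O:I),$$

and the class of our sequence is $1$. So the connecting map is the natural map $\mathcal O/I\to(\mathcal O:I)/I(\mathcal O:I)$. ∎

An *overring of length $l$* is a ring $\mathcal O'$ between $\mathcal O$ and its normalization with $\dim\mathcal O'/\mathcal O=l$. Its *test ideal* $J(\mathcal O')\subset R$ is the preimage of $I=(\mathcal O:\mathcal O')$. Gorenstein duality gives $(\mathcal O:I)=\mathcal O'$. It also identifies $(R/J(\mathcal O'))^*$ with $\mathcal O'/\mathcal O$, compatibly with inclusions of overrings. Since $I\mathcal O'=I$, Lemma 3.1 gives

$$\varphi(f)=0\quad\text{for every test ideal }J\text{ and every }\varphi\in\operatorname{Hom}_R(J,R/J).\tag{3}$$

**Lemma 3.2.** *(i) An overring of length $l$ contains overrings of every smaller length.*

*(ii) If $m\ge5$ and $3\le l\le m$, then $\mathcal O_1$ contains infinitely many overrings of length $l$.*

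*Proof.* (i) It suffices to show that a minimal proper extension $S\subset S'$ of overrings has length one. Take a maximal ideal $\mathfrak n\subset S$ in the support of $S'/S$. Nakayama's lemma gives $S+\mathfrak nS'\ne S'$, so minimality gives $\mathfrak nS'=\mathfrak n$. The algebra $S'/\mathfrak n\ne k$ contains a nontrivial idempotent or a nonzero element of square zero. It thus has a two-dimensional subalgebra, which by minimality is all of it.

(ii) Choose coordinates such that $y=0$ is tangent to the curve and $x=0$ is not. With $z=y/x$,

$$\mathcal O=\bigoplus_{i<m}k[[x]]x^iz^i,\qquad\mathcal O_1=\bigoplus_{i<m}k[[x]]z^i,\qquad\mathcal O_1/x\mathcal O_1=k[z]/(F),$$

where $F$ is monic of degree $m$ and $F(0)=0$. The overring $S_t=\mathcal O+x^t\mathcal O_1$ has length $\binom{m-t}2$. For $t\ge1$, every vector space between $S_{t+1}$ and $S_t$ is a ring. Since $3\le l\le m<\binom{m-1}2$, this settles all cases except $l=\binom{m-t}2$ with $2\le t\le m-3$.

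In that case put $u=F(z)/z$ and $w=x^{t-1}u$, so that $w\notin S_t$. From $zu\in x\mathcal O_1$ we get $u\mathcal O_1\subset ku+x\mathcal O_1$. Hence $\mathfrak mw$, $w^2$ and $wx^t\mathcal O_1$ all lie in $k\,xw+x^{t+1}\mathcal O_1$.

As $\dim S_t/S_{t+1}\ge2$, there is a hyperplane $S'\subset S_t$ containing $S_{t+1}+k\,xw$. Choose $v\in x^t\mathcal O_1\setminus S'$. The spaces $S'+k(w+\alpha v)$, $\alpha\in k$, are then distinct overrings of length $l$. ∎

For a cluster $A$, let $H_A\subset R$ be the ideal of functions whose pullback has divisor at least $\sum_Am_qE_q$. It contains $f$ and depends only on the points of $A$ and the numbers $m_q$. By (2), $H_A\subsetneq J(\mathcal O_A)$. In particular

$$\dim R/H_A\ge\delta_A+1.\tag{4}$$

Define

$$\rho(A,l)=\begin{cases}l+1&\text{if }A=\{o\},\ m\ge5,\ 3\le l\le m,\\ \min(l,\delta_A)&\text{otherwise,}\end{cases}\qquad a(A)=\begin{cases}|A|&\text{if }m\ne0\text{ in }k,\\|A|+1&\text{otherwise.}\end{cases}$$

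**Lemma 3.3.** *There is a closed cone $\Xi\subset(R/H_A)^*$ of dimension at least $\rho(A,l)$, each element of which vanishes on some test ideal of colength at most $l$ containing $H_A$.*

*Proof.* Take the union of the spaces $\mathcal O'/\mathcal O=(R/J(\mathcal O'))^*$ over all overrings $\mathcal O'\subset\mathcal O_A$ of length $\min(l,\delta_A)$. These overrings form a closed subset of a Grassmannian, nonempty by Lemma 3.2(i), so the union is closed. In the first case of the definition of $\rho$, it contains infinitely many $l$-dimensional subspaces by Lemma 3.2(ii), so its dimension exceeds $l$. ∎

**Lemma 3.4.** *Let $l,e$ be as in Proposition 2.1, and suppose that $\varepsilon:=2e-l>0$. Then $m\ge3$, and there is a cluster $A$ such that:*

1. *$\varepsilon<\delta_A-|A|$;*
2. *$\varepsilon<\rho(A,l)-a(A)$, provided $(p,m)\ne(3,3),(2,4)$.*

*Proof.* Put $A=\{q\in\Sigma:m_q\ge3\}$ and $j=|A|$. We have $\varepsilon=e-(l-e)=l-2(l-e)$. Apply Proposition 2.1 and discard nonpositive terms. This gives $l-e\ge j$ and

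$$\varepsilon\le\sum_A\Big(\binom{m_q}2-d_q\Big),\qquad\varepsilon\le\sum_A(m_q-2)d_q.\tag{5}$$

In particular $A$ is nonempty, hence a cluster, and $m\ge3$.

If $d_q\ge2$ for some $q\in A$, the first inequality in (5) gives assertion 1. Otherwise the second gives $\varepsilon\le\delta_A-2j$, because $m_q-2\le\binom{m_q}2-2$. So assertion 1 always holds. Also $\varepsilon\le l-2j<l-j$. This proves assertion 2 when $m\ne0$ in $k$.

It remains to show that $\varepsilon<\rho(A,l)-j-1$ when $m\ge5$. First we check that

$$\varepsilon<\delta_A-j-1.$$

If $\sum_A(d_q-1)\ge2$, this follows from the first inequality in (5). Otherwise $d_o\le2$, and $d_q=1$ at the other points of $A$. Since $2(m-2)\le\binom m2-4$, the second inequality gives $\varepsilon\le\delta_A-2j-2$.

If $l-e\ge2$, then $2(l-e)\ge j+2$. So $\varepsilon<l-j-1$, and we are done.

If $l-e=1$, then $\Sigma=A=\{o\}$ and $d_o=1$. Proposition 2.1(c) gives $l\le m$, while $\varepsilon=l-2>0$ gives $l\ge3$. Hence $\rho(A,l)-j-1=l-1>\varepsilon$. ∎

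## 4. The Hilbert–Chow map is small

Let $Z\subset\mathcal C_b$ have length $l$, with components $Z_i$ of length $l_i$ at points $o_i$. Near $Z$, the scheme $X_l$ is étale locally the fibre product over $B$ of the $X_{l_i}$ near the $Z_i$. The factors at smooth points of $\mathcal C_b$ are smooth over $B$. Adding smooth points to $Z$ therefore shows that *if $X_n$ is smooth, so is $X_l$ for all $l\le n$.*

Étale locally at $o_i$, the family is a divisor $\{f_i=0\}$ in a smooth family of surfaces $S_i\to B$ with étale coordinates $S_i\to\mathbb A^2\times B$. Thus $X_l$ is locally the zero scheme of a section of a rank $l$ bundle on a smooth variety of dimension $\dim B+2l$. If $J_i\subset R$ is the ideal of $Z_i$, the differential of this section is

$$T_bB\oplus\bigoplus_i\operatorname{Hom}(J_i,R/J_i)\to\bigoplus_iR/J_i,\qquad(v,(\varphi_i))\mapsto\big(\partial_vf_i-\varphi_i(f_i)\big).\tag{6}$$

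The fibres of $\pi_l$ have dimension at most $l$, by Proposition 2.1(a). So $X_l$ has pure dimension $\dim B+l$, and it is smooth at $Z$ exactly when (6) is surjective.

Let $h:X_n\to Y=\operatorname{Sym}^n(\mathcal C/B)$ be the Hilbert–Chow map. Let $Y_e\subset Y$ be the closed set over which its fibres have dimension at least $e$.

**Theorem 4.1.** *If $X_n$ is smooth and $(*)$ holds, then $\dim Y_e+2e<\dim B+n$ for all $e\ge1$.*

*Proof.* A point of $Y$ consists of $b\in B$, a cycle $\sum l_io_i$ on the singular points of $\mathcal C_b$, and a cycle of degree $n-\sum l_i$ on its smooth locus. The fibre of $h$ is a product of punctual Hilbert schemes, of dimensions $e_i$. Put $\varepsilon_i=2e_i-l_i$.

After stratifying, it suffices to consider an irreducible variety $T$ parametrizing tuples $(b,o_1,\dots,o_s)$, with $s\ge1$ and constant $l_i,e_i$, and to prove

$$\dim B-\dim T>\sum_i\varepsilon_i.\tag{7}$$

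The map $T\to B$ is quasi-finite because the fibres are reduced. It is not dominant because the generic fibre is smooth. So (7) holds if all $\varepsilon_i\le0$. Otherwise we discard the indices with $\varepsilon_i\le0$.

Apply Lemma 3.4 at the geometric generic point of $T$. Replace $T$ by an irreducible variety dominant and quasi-finite over it, possibly inseparably. We may then assume that the resulting clusters $A_i$ form algebraic families over $T$ with constant multiplicities. Fix a closed point $t\in T$ over $b$, and work in étale charts $S_i$ around it.

*The clusters depend on at most $\sum a(A_i)$ parameters.* The coordinates identify each $A_i$ with a set of infinitely near points of $\mathbb A^2$. Its origin depends on two parameters and each further point on one, giving $|A_i|+1$ in all.

If the multiplicity $m$ at $o_i$ is nonzero in $k$, we can save one parameter. After a linear change of coordinates, $y^m$ occurs in the Taylor expansion of $f_i$ at $t$. The Hasse derivative $g=D_y^{(m-1)}f_i$ vanishes at every point of multiplicity $m$ in its fibre, and $\partial_yg=mD_y^{(m)}f_i\ne0$ at $t$. In the coordinates $(x,g)$, the origin of $A_i$ therefore stays on a fixed line.

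*The locus where the clusters are fixed.* Fixing the coordinates of all the $o_i$ defines a scheme étale over $B$. On it, the conditions $f_i\in H_{A_i}$, for the fixed weighted clusters $A_i=A_i(t)$, define a closed subscheme. Its tangent space is the kernel of

$$\kappa:T_bB\to\bigoplus_iR/H_{A_i},\qquad v\mapsto(\partial_vf_i).$$

The locus in $T$ with these clusters maps quasi-finitely to that subscheme. The fibre dimension inequality, which requires no separability, now gives

$$\dim B-\dim T\ge\operatorname{rank}\kappa-\sum_ia(A_i).\tag{8}$$

*The rank of $\kappa$.* Let $J_i$ be test ideals of colength at most $l_i$. Their total colength is at most $n$, so (6) is surjective. By (3), the map $T_bB\to\bigoplus R/J_i$ is already surjective.

Hence the annihilator of the image of $\kappa$ meets the product of the cones $\Xi_i$ of Lemma 3.3 only at zero. It follows that $\operatorname{rank}\kappa\ge\sum\rho(A_i,l_i)$. In the first three cases of $(*)$, inequality (8) and Lemma 3.4(2) give (7).

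*Locally versal families.* Replace $B$ and $T$ by their products with an affine space, which does not affect (7). Replace the coordinates on $S_i$ by $(x+g_i,y+g_i')$, where $g_i,g_i'$ are polynomials of large degree whose coefficients are the new parameters. At $(t,0)$ the new tangent directions span the Jacobian ideals modulo the $H_{A_i}$. By local versality, $\kappa$ is now surjective.

Use (8) with $|A_i|+1$ in place of $a(A_i)$. Together with (4), it gives $\dim B-\dim T\ge\sum(\delta_{A_i}-|A_i|)$. Lemma 3.4(1) then gives (7). ∎

## 5. Proof of Theorem B

Put $\Lambda_0=\mathbb Z_\ell$ in the étale setting and $\Lambda_0=\mathbb Z$ in the classical one. For a bounded constructible complex $K$ on $B$, write $K^\vee=R\mathcal Hom(K,\Lambda)$.

Call $K$ *strict* if $L=K|_{B^\circ}$ is a local system of finite free modules in degree zero and

$$\operatorname{codim}\operatorname{Supp}\mathcal H^i(K)>i,\qquad\operatorname{codim}\operatorname{Supp}\mathcal H^i(K^\vee)>i\qquad\text{for all }i>0.$$

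Let $\iota$ be the inclusion of $B\setminus B^\circ$. The first condition gives $\iota^*K[\dim B]\in{}^pD^{\le-1}$. By duality, the second gives $\iota^!K[\dim B]\in{}^pD^{\ge1}$. So a strict complex is $\mathrm{IC}(L)$ [BBD, §§1.4, 3.3], and morphisms between strict complexes are the same as morphisms between their local systems.

Strictness is étale local, and it is preserved by direct summands and derived extension of scalars. It therefore suffices to work over $\Lambda_0$, and to show that $W=V_n(P,P')[n]$ is strict with restriction $\wedge^n\mathbb H$.

**Local structure.** Let $\sigma$ be a section through the smooth locus, and choose a local coordinate vanishing along it. Subschemes near $\sigma$ are described by monic polynomials. The divisor $D_\sigma$ of subschemes meeting $\sigma$ is defined by the vanishing of the constant coefficient, and adding $\sigma$ identifies $X_{n-1}$ with $D_\sigma$.

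Étale locally, $X_n$ is therefore a product $X_{n'}\times\mathbb A^{n-n'}$ over $B$, in which the marked divisors are distinct coordinate hyperplanes. The complex $Rj'_*j_!\Lambda$ is the external product of a constant sheaf with $!$-extensions and $*$-extensions from $\mathbb G_m$ to $\mathbb A^1$. This has three consequences.

First, its formation commutes with restriction to the fibres over $B$.

Second, the extensions along $D$ and $D'$ may be performed in either order. Verdier duality on the smooth variety $X_n$ then gives

$$W^\vee\cong V_n(P',P)(n)[n].\tag{9}$$

Third, for any $P,P'$ and a further disjoint section $\sigma$, there are restriction and Gysin triangles

$$V_n(P\cup\sigma,P')\to V_n(P,P')\to V_{n-1}(P,P')\to,\tag{10}$$

$$V_{n-1}(P,P')(-1)[-2]\to V_n(P,P')\to V_n(P,P'\cup\sigma)\to.\tag{11}$$

**The support estimate.** The stalk $\mathcal H^i(W)_b$ is $H^{n+i}(X_{n,b}\setminus D',j_!\Lambda)$. The map $h$ sends $X_{n,b}\setminus D'$ properly to $U=\operatorname{Sym}^n(\mathcal C_b\setminus P')$. This variety is affine, because $P'$ meets every component of $\mathcal C_b$.

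The sheaf $R^th_*j_!\Lambda$ is supported on $Y_e$, where $e=\lceil t/2\rceil$. Artin vanishing gives

$$H^s(U,R^th_*j_!\Lambda)=0\qquad\text{for }s>\dim(Y_e)_b.$$

By the Leray spectral sequence, $\mathcal H^i(W)_b\ne0$ implies $\dim(Y_e)_b+2e\ge n+i$ for some $e$. If $i>0$, then necessarily $e\ge1$. By Theorem 4.1, the set of such $b$ has dimension at most

$$\dim Y_e-(n+i-2e)<\dim B-i,$$

and it is disjoint from $B^\circ$. By (9), the same holds for $W^\vee$.

On $B^\circ$, the cohomology sheaves of $W$ are locally constant by (10) and (11), and both $W$ and $W^\vee$ lie in degrees $\le0$. So $W|_{B^\circ}$ is a local system of free modules in degree zero. Thus $W$ is strict.

**The local system.** Over $B^\circ$, the map $\phi$ from the $n$-th Cartesian power to $X_n$ is finite and flat of degree $n!$. Pullback and trace, with the Künneth formula, give maps

$$\phi^*:W|_{B^\circ}\to\mathbb H^{\otimes n},\qquad\phi_*:\mathbb H^{\otimes n}\to W|_{B^\circ}.$$

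Since $\phi_*\phi^*=n!$, the map $\phi^*$ is injective. Its image consists of antisymmetric tensors, because $\mathbb H$ lies in odd degree. It contains the image of $\phi^*\phi_*$, which is the antisymmetrizer. For a free $\Lambda_0$-module, the antisymmetric tensors are exactly the image of the antisymmetrizer, and they form a copy of the exterior power. Hence $W|_{B^\circ}\cong\wedge^n\mathbb H$.

The last assertion of Theorem B follows by removing the markings one at a time with (10) and (11). ∎

## 6. Proofs of Theorem A and Corollary D

### Correspondences

Let $m,m'\le n$. A cycle of dimension $m'-c$ on the generic fibre of $X_m\times_BX_{m'}$ defines a morphism

$$R\pi_{m*}\Lambda\to R\pi_{m'*}\Lambda(c)[2c].$$

To construct it, take the Borel–Moore class of the closure of the cycle and use Poincaré duality on the smooth variety $X_{m'}$. On the cohomology of a general fibre it induces the usual action of the correspondence.

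Let $\Gamma$ be a smooth projective geometrically connected curve with a rational point $\sigma$. Its symmetric powers carry the following correspondences with integer coefficients:

* $r$ and $\gamma$, the pullback and pushforward along $Z\mapsto Z+\sigma$;
* $\mu_a$, the pullback from $\Gamma^{(m)}$ to $\Gamma^{(m)}\times\Gamma^{(a)}$ followed by pushforward to $\Gamma^{(m+a)}$;
* $\lambda_a$, the transpose of $\mu_a$.

With coefficients in $\Lambda_0\otimes\mathbb Q$, Macdonald's formula [M] reads

$$\bigoplus_mH^*(\Gamma^{(m)})=\big(\wedge^*H^1(\Gamma)\big)[u,v].$$

Here the product is pushforward under addition of divisors, $u=1\in H^0(\Gamma)$, and $v\in H^2(\Gamma)$ is the point class. The operators $r$ and $\lambda_1$ are derivations, and the fundamental class of $\Gamma^{(a)}$ is $u^a/a!$. Hence

$$r=\partial_u,\qquad\gamma=v,\qquad\mu_a=u^a/a!,\qquad\lambda_a=\partial_v^a/a!.$$

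In particular $r\mu_a=\mu_ar+\mu_{a-1}$. By telescoping,

$$s=\sum_{a\ge1}(-1)^{a-1}\mu_ar^{a-1}\quad\text{satisfies}\quad rs=1.\tag{12}$$

The projector onto $u^av^c\wedge^*H^1(\Gamma)$ is

$$\Pi_{a,c}=\mu_a\Big(\sum_i(-1)^i\mu_ir^i\Big)r^a\,\gamma^c\Big(\sum_i(-1)^i\gamma^i\lambda_i\Big)\lambda_c.\tag{13}$$

On $\Gamma^{(n)}$ this summand has degree $n-a+c$. So the Künneth projectors of $\Gamma^{(n)}$ are induced by cycles with integer coefficients, defined over the field of definition of $\sigma$.

### The local statement

Work over $\Lambda_0$. Étale locally, choose disjoint sections $\sigma,\sigma'$ through the smooth locus. Put $V_m=R\pi_{m*}\Lambda_0$ and $U_m=V_m(\sigma,\emptyset)$.

The fibres are integral, so Theorem B applies to $(\sigma,\sigma')$, with $\mathbb H=\mathbb V$. For $m\le n$, the triangles (10) and (11) become

$$U_m\to V_m\xrightarrow{\,r\,}V_{m-1}\to,$$

$$U_{m-1}(-1)[-2]\to U_m\to\mathrm{IC}(\wedge^m\mathbb V)[-m]\to.$$

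We show by induction on $m$ that both split. By the earlier steps of the induction, $V_{m-1}$ is a sum of shifted strict complexes. In particular its stalks over $B^\circ$ are torsion free.

Extend the correspondence $s$ to a morphism $V_{m-1}\to V_m$. By (12), $rs$ induces the identity on the cohomology local systems over $B^\circ$. It therefore induces the identity on all perverse cohomology sheaves, since these are intermediate extensions. So $rs$ is an automorphism, and the first triangle splits.

Apply the same argument to $\sigma'$ and dualize. The Gysin map $V_{m-1}(-1)[-2]\to V_m$ for $\sigma'$ is thus split injective. So is the composite

$$U_{m-1}(-1)[-2]\to V_{m-1}(-1)[-2]\to V_m.$$

This composite factors through $U_{m-1}(-1)[-2]\to U_m$, so the second triangle splits as well. We obtain

$$V_n\cong\bigoplus_{m\le n}U_m,\qquad U_m\cong\bigoplus_{i+j=m}\mathrm{IC}(\wedge^i\mathbb V)(-j)[-i-2j].$$

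Extension of scalars gives (1) étale locally for every $\Lambda$.

### The global statement

By the local statement, the perverse cohomology sheaves of $K=R\pi_{n*}\Lambda$ are shifted strict complexes on all of $B$.

The action of (13) on the cohomology of a smooth fibre is independent of $\sigma$. It therefore decomposes the local systems on all of $B^\circ$. The operator $r^a\lambda_c$ identifies the image of $\Pi_{a,c}$ with that of $\Pi_{0,0}$ on $X_{n-a-c}$, twisted by $(-c)$; its inverse is $\mu_a\gamma^c$. The image of $\Pi_{0,0}$ is $\wedge^{n-a-c}\mathbb V$, by pullback to the Cartesian power as in §5. So the two sides of (1) have the same perverse cohomology sheaves, and it remains to split $K$.

We use Deligne's criterion [De]: *if $K$ has endomorphisms $e_i$ inducing the identity on ${}^p\mathcal H^i$ and zero on ${}^p\mathcal H^j$ for $j\ne i$, then $K\cong\bigoplus{}^p\mathcal H^i(K)[-i]$.* Indeed, for the lowest $i$ that occurs, $e_i$ is nilpotent on ${}^p\tau_{>i}K$. A power of $e_i$ thus gives a retraction onto ${}^p\mathcal H^i(K)[-i]$, and one continues with the complement.

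Let $\xi$ be a closed point of the generic curve. Over its residue field, (13) gives cycles inducing the Künneth projectors. Their pushforwards to $k(B)$ induce $\deg\xi$ times these projectors. By hypothesis, some $\Lambda$-linear combination of the numbers $\deg\xi$ equals 1. The same combination of the correspondences gives the required $e_i$. This proves Theorem A. ∎

### Proof of Corollary D

(i) Let $g$ be the arithmetic genus and take $n\ge2g$. When there is a section through the smooth locus, the Abel map $\alpha:X_n\to\overline J$ is the projectivization of a vector bundle [AK]. Thus $X_n$ is smooth, and étale locally $R\pi_{J*}\Lambda$ is a direct summand of $R\pi_{n*}\Lambda$. Its perverse cohomology sheaves are therefore shifted strict complexes. Restricting to $B^\circ$ identifies them with the $\mathrm{IC}(\wedge^i\mathbb V)$.

Over a field where the generic curve has a point $\sigma$, the operator $\gamma r$ is cup product with $[D_\sigma]$. This class restricts to the hyperplane class on the fibres of $\alpha$. So if $e_i$ is a Künneth projector of the symmetric power, then $\alpha_*(\gamma r)^{n-g}e_i\alpha^*$ is the corresponding projector of the Jacobian. Deligne's criterion applies as above, both locally and globally.

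(ii) The curve $C$ is a fibre of a versal family with smooth base. Such a family has all $X_n$ smooth, in any characteristic [MSV], and hence $\overline J$ is smooth. Its generic fibre is smooth because planar singularities are smoothable. After shrinking the base, it is locally versal with integral fibres. Now compare the stalks at $C$ in Theorem A and in (i). ∎

## 7. Examples

### Proof of Theorem C

Put $N=3$ if $p=3$, and $N=4$ if $p=2$. Consider the projective plane curves of degree $N+1$ with affine equation

$$f=x^{N+1}+y^{N+1}+bx+cy+a,\qquad(a,b,c)\in\mathbb A^3.$$

The partial derivatives of the homogeneous equation are $X^N+bZ^N$, $Y^N+cZ^N$ and $aZ^N$. So the curve is smooth for $a\ne0$.

On the divisor $\Delta=\{a=0\}$, the curve has one singular point $(x_0,y_0)$, where $x_0^N=-b$ and $y_0^N=-c$. With $u=x-x_0$ and $v=y-y_0$,

$$f=x_0u^N+y_0v^N+u^{N+1}+v^{N+1}.\tag{14}$$

At $(a,b,c)=(0,0,-1)$ this is $v^N+u^{N+1}+v^{N+1}$. It is irreducible, being a sum of coprime forms of consecutive degrees.

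*The scheme $X_3$ is smooth along this fibre.* We check that (6) is surjective for every ideal $J$ of colength at most 3 at the singular point. The parameters $a,b,c$ contribute $1,x,y$, which span $R/\mathfrak m^2$. This suffices if $J\supset\mathfrak m^2$.

Otherwise $J=(w,t^3)$ for suitable local coordinates $t,w$. The restriction of $f$ to a smooth curve germ has order $N$ if the germ is transverse to $v=0$, and order $N+1$ otherwise. So $f(t,0)/t^3$ is nonzero modulo $t^3$. The homomorphisms with $\varphi(w)=0$ then contribute a nonzero ideal of $R/J$. This ideal contains the missing element $t^2$.

Let $B$ be a neighbourhood of $(0,0,-1)$ over which the fibres are integral and $X_3$ is smooth.

*Formula (1) fails.* Let $C$ be a general fibre over $\Delta$. By (14), its singular point has multiplicity $N\ge3$ and a single tangent line. Projection from that point identifies the smooth locus of $C$ with $\mathbb A^1$. Every subscheme of the plane of length at most 3 supported at the singular point lies in $C$.

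Stratify $C^{[3]}$ by the length at the singular point. The strata are $\mathbb A^3$, $\mathbb A^2$, $\mathbb A^1\times\mathbb P^1$, and the punctual Hilbert scheme of length 3 of the plane. The last is paved by $\mathbb A^2$, $\mathbb A^1$ and a point. Hence

$$b_2(C^{[3]})=2,\qquad b_4(C^{[3]})=3.$$

At a general point of a divisor, the stalk of an intersection complex with full support lies in degree zero. So (1) would identify both $H^2$ and $H^4$, up to twists, with the stalk of $\mathbb Q_\ell\oplus\mathrm{IC}(\wedge^2\mathbb V)$. This contradicts the Betti numbers. By the decomposition theorem, $R\pi_{3*}\mathbb Q_\ell$ has a summand with support $\Delta\cap B$. ∎

### Smoothness does not imply δ-regularity

Let $p=2g+1\ge5$, and consider the hyperelliptic curves

$$y^2=x^p+t_{g-1}x^{g-1}+\dots+t_1x+t_0.$$

The generic member is smooth. At the origin of the base, $T_0B$ surjects onto $\mathcal O/\mathfrak c$, where $\mathfrak c=(y,x^g)$ is the conductor of the normalization $\widetilde{\mathcal O}$.

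Every ideal $I$ of finite colength satisfies $I(\mathcal O:I)\supset\mathfrak c$. Indeed, if $w\in I$ generates $I\widetilde{\mathcal O}$, then $w^{-1}\mathfrak c\subset(\mathcal O:I)$. By Lemma 3.1 and (6), every $X_n$ is smooth along the central fibre, so Theorem A applies near it.

However, the curves $y^2=x^p+t_0$ have cogenus $g$ and occur in codimension $g-1$. So this family does not satisfy the hypotheses of [MY].
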